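# Gravitational waves in a flat radiation–matter universe with free-streaming neutrinos: uniform analytical solutions and their errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give analytical solutions, with proved error estimates, for linear tensor perturbations in a flat universe containing radiation, dust and massless free-streaming neutrinos. The neutrino fraction $f$ of the radiation is treated exactly. One solution applies to sub-horizon waves of any wave-number $k$, measured in units of the equality scale. A second follows a short primordial wave at all times, with an error $O(k^{-2})$ of its envelope, and can be extended to $O(k^{-3}\ln^2k)$. The best earlier closed form known to us misses terms of order $f\ln k/k$. We find that neutrinos multiply the leading matter correction to the amplitude, and the logarithmic phase shift, by exactly $1+2f$. Weinberg's damping factor $A(f)$ therefore becomes $A(f)[1+\pi f/(4k)+O(k^{-2})]$. For the longest waves the factor is $1+\frac{64}{75}fk^2\ln(1/k)+O(k^2)$, so these waves are amplified.

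## I. Introduction

Gravitational waves from merging compact objects have been observed since 2015 [1]. Those left by inflation have so far only been bounded, chiefly through the polarisation of the microwave background [2]. Many of the waves relevant to that search enter the horizon near radiation–matter equality, when about 40% of the radiation is in free-streaming neutrinos.

In this paper we treat such waves as linear tensor perturbations of a flat Friedmann–Robertson–Walker (FRW) universe filled with radiation and pressureless dust. A fraction $f$ of the radiation is massless and collisionless. Its anisotropic stress turns the wave equation into an integro-differential equation [3,4].

Two limits are well understood. Without neutrinos, the solutions are spheroidal, or confluent Heun, functions [5,6]. Without dust, the primordial solution is a series of spherical Bessel functions [7,8], and its late amplitude is reduced by a factor $A(f)$, about $0.803$ for three neutrino species [4,7,9]. When both are present, the equation is usually integrated numerically and the result fitted [10].

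We know of three analytical treatments of the full problem, none with an error estimate.

- Wren, Fuentes and Malik [11] derive a third order WKB solution and match a lower order one to the radiation-era solution. For a perfect fluid they report 1% accuracy for $k\gtrsim4.5$. Their solution with neutrinos rests on a different equation from that of Ref. [4].
- Bashinsky [12] solves the radiation era to first order in $f$ and adds a matter correction whose logarithmic phase does not depend on $f$.
- Stefanek and Repko [13] extend the Bessel series to finite $k$. They find it sensitive to truncation for $10\le k\le100$.

Our method combines the WKB expansion of Ref. [11], the Bessel series of Ref. [7] and the usual Volterra analysis of WKB errors [14]. The additional step is to estimate the neutrino memory for *complex* values of $1/k$. Cauchy's inequalities then turn a sub-horizon estimate into an expansion in $1/k$ which holds at all times.

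Section II describes the model, and Section III the governing equation and its radiation-era solutions. Section IV gives the sub-horizon solution. Section V treats primordial waves, short and long, and compares the results with earlier work. Section VI concludes. The proofs are in the appendices.

Throughout, $c=1$ and $0\le f\le1$. A dash is a derivative with respect to conformal time $\tau$, and a dot is a derivative with respect to $u=k\tau$. The letter $C$ denotes constants independent of $k$, $\tau$ and $f$. We do not evaluate them, so what we prove is an order of accuracy and not a percentage threshold.

## II. Linear tensor perturbations

As in Ref. [11], we measure $\tau$ in units of $\sqrt2/\mathcal H_{\rm eq}$ and $k$ in the inverse units, where $\mathcal H_{\rm eq}$ is the conformal Hubble rate at equality. Our $k$ is then the $Q$ of Refs. [4,13]. With the scale factor equal to one at equality,

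$$a=\tau+\frac{\tau^2}{4},\qquad a'^2=1+a,\qquad f_\nu=\frac{\rho_\nu}{\rho}=\frac{f}{1+a}.\tag{2.1}$$

Three neutrino species give $f=0.40523$.

The line element is $ds^2=a^2[-d\tau^2+(\delta_{ij}+h_{ij})dx^idx^j]$, with $h_{ij}$ transverse and traceless. Each polarisation of each Fourier mode obeys [4]

$$h''+2\frac{a'}{a}h'+k^2h=-24f_\nu\Big(\frac{a'}{a}\Big)^2\int_0^\tau K\big(k[\tau-t]\big)\,h'(t)\,dt,\tag{2.2}$$

$$K(u)=\frac{j_2(u)}{u^2}=\frac1{16}\int_{-1}^1(1-\mu^2)^2e^{i\mu u}\,d\mu.\tag{2.3}$$

For real $u$ we have $|K|\le K(0)=1/15$ and $|K|+|\dot K|\le C(1+|u|)^{-3}$.

## III. Governing equations

### A. Radiation and dust, with anisotropic stress

We write

$$\epsilon=\frac1{4k},\qquad b=ka=u(1+\epsilon u),\qquad \kappa=1+2f,$$

$$Th=K*\dot h=\tfrac1{15}h-h(0)K+\dot K*h,\tag{3.1}$$

where $*$ is convolution over $[0,u]$. Since $f_\nu a'^2=f$, Eq. (2.2) takes the two equivalent forms

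$$\partial_u(b^2\dot h)+b^2h+24f\,Th=0,\tag{3.2}$$

$$\ddot v+v=\frac{\ddot b}{b}v-\frac{24f}{b}\,T\Big(\frac vb\Big),\qquad v=bh.\tag{3.3}$$

The *primordial solution* has $h(0)=1$ and $\dot h=O(u)$. Appendix A shows that it exists, is unique and is analytic for $|\epsilon u|<1/4$. Its Taylor coefficients, $h=\sum x_nu^n$, follow from $x_0=1$ and

$$\begin{aligned}&(n+1)\big[nx_n+2\epsilon(n-1)x_{n-1}+\epsilon^2(n-2)x_{n-2}\big]+x_{n-2}+2\epsilon x_{n-3}+\epsilon^2x_{n-4}\\&\qquad+24f\sum_{0\le l<n/2}(-1)^lK_l\frac{(n-2l)!}{n!}\,x_{n-2l}=0.\end{aligned}\tag{3.4}$$

Here $K_l=1/[(2l+1)(2l+3)(2l+5)]$, and coefficients with negative index vanish.

### B. Radiation only, and the first matter correction

Expand $w=(1+\epsilon u)h=w_0+\epsilon w_1+\epsilon^2w_2+\dots$ at fixed $u$. Each $w_j$ is an entire function given by Eq. (3.4). With $L_0=\partial_uu^2\partial_u+u^2$ and $L=L_0+24fT$, Eq. (3.2) gives

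$$Lw_0=0,\qquad Lw_1=2uw_0+24f\,[\,uTw_0+T(uw_0)\,].\tag{3.5}$$

Let ${\rm Si}(x)=\int_0^x\sin t\,dt/t$ and ${\rm Cin}(x)=\int_0^x(1-\cos t)\,dt/t$, and put

$$\Lambda(u)=\frac{\sin u\,{\rm Si}(2u)-\cos u\,{\rm Cin}(2u)}{u}.\tag{3.6}$$

**Proposition 1.** *There are real coefficients, independent of $k$, with $\sum n^3\alpha_n^2$ and $\sum n^3\beta_n^2$ finite, such that*

$$w_0=\sum_{n\ \rm even}\alpha_nj_n,\qquad w_1=\kappa A\,\Lambda+\sum_{n\ \rm odd}\beta_nj_n,\tag{3.7}$$

*where $A=\alpha_0-\alpha_2+\alpha_4-\dots$. Both series, multiplied by $u$, converge uniformly for $u\ge0$. Moreover $1-2f(1-\ln2)\le A\le1$.*

The proof is in Appendix B. The series for $w_0$ is that of Dicus and Repko [7]; the form of $w_1$ is the new part. We also define $B=-\beta_1+\beta_3-\beta_5+\dots$.

The coefficient of $j_n$ in a function $y$ is $(2n+1)\,i^nP_n(-i\partial_u)y|_{u=0}$, with $P_n$ a Legendre polynomial. Equation (3.4) therefore gives all the coefficients, starting with

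$$\alpha_0=1,\qquad\alpha_2=\frac{10f}{15+4f},\qquad\alpha_4=\frac{3f(2+\alpha_2)}{2(25+2f)},$$

$$\beta_1=3(1-\kappa A),\qquad\beta_3=\frac76\kappa A-7(1-\alpha_2)+\frac{525(5-4f)}{2(15+4f)(15+2f)}.$$

For $f=0$ we have $A=1$ and $B=0$. For $f=0.40523$, converting by hand the coefficients printed in Ref. [13] gives $A\approx0.8031$, $(\beta_1,\beta_3,\beta_5)\approx(-1.362,-0.222,-0.101)$ and $B\approx1.26$.

## IV. Analytical solutions inside the horizon

Define

$$E=\exp\Big[ik\tau+\frac{i(1+2f)}{4k}\ln\Big(1+\frac4\tau\Big)-\frac{if}{k}\Big(\frac1\tau+\frac1{\tau+4}\Big)+\frac1{8k^2a}-\frac f{k^2a^2}\Big].\tag{4.1}$$

For $f=0$, $E/a$ is the third order solution of Ref. [11].

**Theorem 1.** *Let $k>0$. Let $h$ be real and continuously differentiable, and let it satisfy Eq. (3.2) for $u\ge2$, with any earlier history. Put $M=(1+\epsilon)\max_{u\le2}(|h|+|\dot h|)$. Then there is a complex constant $F$, with $|F|\le CM$, such that*

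$$\big|\,ka\,h-{\rm Im}(FE)\,\big|\le CM\,\frac{\ln u}{u^3}\qquad(u\ge2).\tag{4.2}$$

*The $u$-derivative of the difference obeys the same bound.*

The proof is in Appendix A. At late times $kah$ approaches ${\rm Im}(Fe^{ik\tau})$, so $F$ records the final amplitude and phase.

The factor $1+2f$ has a simple origin. Inside the horizon $Th\approx h/12$, so that $\ddot v+(1-V)v\approx0$, where

$$V=\frac{2\epsilon}{b}-\frac{2f}{b^2}=\frac{2\kappa\epsilon}{b}-\frac{2f}{u^2}-\frac{2f\epsilon^2}{(1+\epsilon u)^2}.\tag{4.3}$$

The term $2f/b^2$ is the known effective mass due to collisionless particles [12,15]. In the presence of dust it contains a part proportional to $\epsilon/b$, which adds to the term that produces the logarithmic phase.

For later use we choose a normalisation which is analytic in $\epsilon$:

$$E_\pm=\exp\Big[\pm i\Big(u-\frac fu-\kappa\epsilon\ln u+\Theta\Big)+\frac\epsilon{2b}-\frac f{b^2}\Big],\qquad\Theta=\kappa\epsilon\ln(1+\epsilon u)+\frac{f\epsilon^2u}{1+\epsilon u}.\tag{4.4}$$

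Then $E_+=E\,e^{i\epsilon(f+\kappa\ln\epsilon)}$. For $u\ge2$ we define instantaneous amplitudes $J_\pm(u,\epsilon)$ by

$$2iv=J_+E_+-J_-E_-,\qquad2i\dot v=J_+\dot E_+-J_-\dot E_-.\tag{4.5}$$

For real $\epsilon$ this reads $v={\rm Im}(JE_+)$, with $J=J_+$.

## V. Modelling primordial gravitational waves

From now on $h$ is the primordial solution. We write $F_{\rm pf}$ for the value of $F$ at $f=0$, and call $D(k)=|F/F_{\rm pf}|$ the damping factor.

### A. Short waves, at all times

Put $c_n=\alpha_n$ for even $n$ and $c_n=\epsilon\beta_n$ for odd $n$. Our approximation is

$$\boxed{\;\tilde h=\frac1{ka}\Big\{u\sum_{n\ge0}c_nj_n(u)+{\rm Im}\big[(A+i\epsilon B)\,e^{iu}\,(e^{\Phi}-1)\big]\Big\}\;}\tag{5.1}$$

where

$$\Phi=\kappa\epsilon\,[\,{\rm Si}(2u)-i\,{\rm Cin}(2u)\,]+i\Theta.\tag{5.2}$$

This single expression is used on both sides of horizon crossing and of equality. Below, $[X]_m$ is the Taylor polynomial of $X$ of degree $m$ in $\epsilon$, at fixed $u$.

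**Theorem 2.** *Let $k\ge4$.*

*(a) For every $\tau\ge0$,*

$$|h-\tilde h|+|\partial_u(h-\tilde h)|\le\frac{C}{k^2}\,\frac1{1+ka}.\tag{5.3}$$

*(b) With $\gamma$ Euler's constant,*

$$|F|=A\Big[1+\frac{\pi(1+2f)}{8k}+O(k^{-2})\Big],\tag{5.4}$$

$$\arg F=-\frac1{4k}\Big[(1+2f)(\ln8k+\gamma)-f-\frac BA\Big]+O(k^{-2}).\tag{5.5}$$

*(c) The function equal to $[w]_2/(1+\epsilon u)$ for $u<2$, and to ${\rm Im}([J]_2E_+)/b$ for $u\ge2$, differs from $h$ by at most $Ck^{-3}\ln^2k/(1+ka)$.*

The proof is in Appendix C. The approximation in (c) involves only elementary functions, the power series $w_0,w_1,w_2$ and their first derivatives. From Eq. (5.4),

$$D(k)=A(f)\Big[1+\frac{\pi f}{4k}+O(k^{-2})\Big].\tag{5.6}$$

The coefficient $\pi f/4$ is exact in $f$. For three neutrino species this term is about 3% at $k=10$.

### B. Long waves

Put $\lambda=8f/5$ and

$$\Sigma(f)=\Big(1+\frac\lambda2\Big)\sum_{n\ge1}\frac{2n+1}{n(n+1)\,[\,n(n+1)+\lambda\,]}.\tag{5.7}$$

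**Theorem 3.** *As $k\to0$ at fixed $f$,*

$$\frac F{F_{\rm pf}}=1+\frac{64f}{75}k^2\Big[\ln\frac1{8k}-\gamma+\frac{163}{60}-\Sigma(f)-\frac{i\pi}2\Big]+o(k^2).\tag{5.8}$$

*In particular, if $f>0$ then $D(k)>1$ for all sufficiently small $k$.*

The proof is in Appendix D. For three species $\Sigma\approx1.058$, so that $D\approx1+0.346\,k^2[\ln(1/k)-0.998]$.

The amplification is consistent with the suppression of $h'$ at last scattering found in Ref. [4]. Outside the horizon the stress resists the decay of $h$. Its effect accumulates logarithmically between equality and horizon entry, and for long enough waves it outweighs the later damping.

Appendix D also solves the long-wave equation which Ref. [4] integrates numerically. For $k\tau\le1$,

$$h=1+k^2H+O(u^4),\qquad H=-\frac25a+\frac4{15}(2+\lambda)\sum_{n\ge1}\frac{(2n+1)\,e_n}{n(n+1)+\lambda},\tag{5.9}$$

where $e_n=(n+1)z^n-nz^{n+1}$ and $z=\tau/(\tau+4)$.

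### C. Comparison with earlier approximations

The matched perfect fluid solution of Ref. [11] has late amplitude

$$1+\epsilon\,[\,1+\cos1\,(\sin1+\cos1)\,]+O(\epsilon^2).$$

Equation (5.4) gives $1+\pi\epsilon/2+O(\epsilon^2)$. The leading difference is $0.044/k$, which equals 1% at $k\approx4.4$, close to the threshold reported there. Equation (5.1) has no error of this order.

The equation with anisotropic stress in the 2017 version of Ref. [11] differs from Eq. (2.2) in three ways. It has $(2a'/a)^2$ in place of $(a'/a)^2$, a kernel $K(\tau-t)$ without $k$, and $f_\nu=f/(1+\tau)$. The solution given there contains a factor $e^{-f\tau}$. Theorem 1 shows that solutions of Eq. (2.2) have no such decay.

The logarithmic phase of Ref. [12] has coefficient $1/(4k)$ in our units. That is correct for $f=0$, but for three neutrino species the true coefficient is $1.81$ times larger.

The series of Ref. [13] provides two independent checks, both of which can be done by hand.

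First, the order $\epsilon$ part of $h$ is $w_1-uw_0$. By Proposition 1, the $1/k$ term in the coefficient of $j_n$, for large odd $n$, then has modulus close to

$$\frac A4(2n+1)\Big[1-\frac{2\kappa}{n(n+1)}\Big].$$

For $n=19$ this is $7.756$, and the value printed in Ref. [13] is $7.75604$. Taking $\kappa=1$ would give $7.789$.

Second, Eq. (5.9) gives $H'=-0.57366$ at $\tau=2.15452$, against their $-0.573661$.

## VI. Conclusion

We have obtained analytical solutions of the tensor equation with both dust and free-streaming neutrinos, without expanding in the neutrino fraction. Equation (4.1) holds inside the horizon for every wave-number. Equation (5.1) follows a primordial wave through its whole history with an error $O(k^{-2})$ of the envelope. Equations (5.6) and (5.8) give the damping factor at the two ends of the spectrum, and can serve as constraints on numerical codes and on fits such as those of Ref. [10].

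The error constants remain to be evaluated. For $k$ of order one we have Theorem 1 and the convergent iteration of Appendix A, but no closed form for $F$. The model also omits dark energy, neutrino masses and the photon stress after recombination, all of which affect the longest waves in the real Universe.

## Appendix A: Calculation of the sub-horizon solution

We work on $0\le u\le U$, with $U\ge2$. We allow either real $\epsilon\ge0$, or complex $\epsilon$ with $|\epsilon|U\le1/4$. All constants are uniform over these choices, and $M$ is defined with $|\epsilon|$ in place of $\epsilon$. In both cases

$$|u/b|\le\tfrac43,\qquad|b(t)/b(u)|\le\tfrac53\quad(t\le u),\qquad|\epsilon/(1+\epsilon u)|\le1/u.$$

**1. The primordial solution.** For $y=\dot h$, Eq. (3.2) and the initial conditions are equivalent to

$$y(u)=-\frac1{b(u)^2}\int_0^u\Big[b(t)^2\Big(1+\int_0^ty\Big)+24f\,(K*y)(t)\Big]dt.\tag{A1}$$

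Use the norm $\sup e^{-3u}|y|/u$. The two terms linear in $y$ have operator norms at most $\frac{25}9\cdot\frac19$ and $\frac{16}9\cdot\frac85\cdot\frac16$, whose sum is below $4/5$. Iteration therefore converges to a unique solution, and $|\dot h|\le Cu$ for $u\le2$.

The same estimate holds along complex rays, because $|K(s)|\le e^{|s|}/15$. The iterates are analytic, so $h$ is analytic in $(u,\epsilon)$ for $|\epsilon u|<1/4$.

**2. Boundedness.** Now let $h$ be as in Theorem 1, possibly complex. For $1\le r\le3$ we have $(1+u)^{-3}*(1+u)^{-r}\le C(1+u)^{-r}$. Equation (3.1) then shows that, for a function $q$,

$$|q|\le(1+t)^{-r}\ \text{ on }[0,u]\quad\Longrightarrow\quad|Tq(u)|\le C(1+u)^{-r}.\tag{A2}$$

Let $m(u)=M+\sup_{[2,u]}(|v|+|\dot v|)$. Then $|h(t)|\le Cm(u)/(1+t)$ for $t\le u$, and Eqs. (3.3) and (A2) give $|\ddot v+v|\le Cm/u^2$. Gronwall's inequality yields

$$|v|+|\dot v|\le CM\qquad(u\ge2).\tag{A3}$$

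**3. The memory of a modulated wave.** Let $\hat K(s)=\int_0^\infty Ke^{-su}du$. From Eq. (2.3),

$$\hat K(s)=\frac1{16}\int_{-1}^1\frac{(1-\mu^2)^2}{s-i\mu}\,d\mu,\qquad\hat K(i)=-\frac i{12},\qquad\hat K_s(i)=\frac16,\tag{A4}$$

where $\hat K_s=d\hat K/ds$. Suppose that $\varphi$ vanishes for $u\le1$ and that $|\varphi^{(j)}|\le C(1+u)^{-1-j}$ for $j\le3$. With $\psi=i\varphi+\dot\varphi$,

$$T(e^{iu}\varphi)=e^{iu}\int_0^\infty K(t)e^{-it}\,\psi(u-t)\,dt.$$

Replace $\psi(u-t)$ by $\psi(u)-t\dot\psi(u)$. On $t\le u/2$ the change is $O(t^2u^{-3})$, which contributes $O(u^{-3}\ln u)$. On $t\ge u/2$, bounding the three terms separately gives the same estimate. What remains is $\hat K(i)\psi+\hat K_s(i)\dot\psi$. Hence, for $u\ge2$,

$$T(e^{iu}\varphi)=\tfrac1{12}e^{iu}(\varphi+i\dot\varphi)+O(u^{-3}\ln u).\tag{A5}$$

**4. The residual.** Write $E_+=e^{iu+S}$. Equations (4.3) and (4.4) give

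$$\dot S=-\tfrac i2V+\dot S_2,\qquad S_2=\tfrac14V-\frac f{2b^2}.$$

For $u\ge1$, both $E_\pm$ and $1/E_\pm$ are bounded, $|\partial_u^jb^{-1}|\le Cu^{-1-j}$, and $|\partial_u^jV|\le Cu^{-2-j}$.

Let $\zeta$ be a smooth function, equal to $0$ for $u\le1$ and to $1$ for $u\ge2$. Insert $\zeta E_+$ in Eq. (3.3), and use Eq. (A5) with $\varphi=\zeta e^S/b$. For $u\ge2$, and up to $O(u^{-4}\ln u)$, the residual divided by $E_+$ is

$$2i\dot S+\ddot S+\dot S^2-V+\frac{2if}{b^2}\Big(\dot S-\frac{\dot b}b\Big)=\ddot S_2+\dot S^2+\frac{2if\dot S}{b^2}=O(u^{-4}).$$

The same holds for $E_-$, with $i$ replaced by $-i$.

**5. The error.** The Wronskian of $E_\pm$ is $-2iE_+E_-(1-V/2)$, and $|V|\le5/u^2$. So for $u\ge2$ the linear map from $(v,\dot v)$ to $J_\pm$ and its inverse are bounded. Put

$$e=v-\frac\zeta{2i}\big[J_+(U)E_+-J_-(U)E_-\big].$$

Then $e(U)=\dot e(U)=0$, and $e$ satisfies Eq. (3.3) on $[2,U]$ up to a term $O(Mu^{-4}\ln u)$. Also $|e/b|\le CM$ on $[0,2]$.

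Suppose that $|e|+|\dot e|\le CMu^{-p}$ on $[2,U]$, for $p=0$, $1$ or $2$. Equation (A2) gives $|\ddot e+e|\le CM(u^{-2-p}+u^{-4}\ln u)$. Integrating backwards from $U$,

$$|e|+|\dot e|\le CM\,(u^{-1-p}+u^{-3}\ln u).$$

The hypothesis holds for $p=0$ by Eq. (A3). Three applications therefore give

$$|J_\pm(u,\epsilon)-J_\pm(U,\epsilon)|\le CM\,u^{-3}\ln u\qquad(2\le u\le U).\tag{A6}$$

For real $\epsilon$ we may let $U\to\infty$. Then $J$ has a limit $J_\infty$, and Theorem 1 follows from Eq. (4.5), with

$$F=J_\infty\,e^{i\epsilon(f+\kappa\ln\epsilon)}.\tag{A7}$$

## Appendix B: Calculation of the Bessel series

Let $\mathcal W$ be the Paley–Wiener space of entire functions of exponential type at most one which are square integrable on the real line. The $j_n$ are the Fourier transforms of the Legendre polynomials, and form an orthogonal basis of $\mathcal W$ with $\|j_n\|^2=\pi/(2n+1)$. They satisfy $L_0j_n=n(n+1)j_n$. Let $\mathcal W_0$ be the subspace of functions vanishing at $u=0$, which is spanned by the $j_n$ with $n\ge1$.

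**1. Solving $Ly=g$.** By Eq. (3.1) and Young's inequality, $T$ maps $\mathcal W$ boundedly into $\mathcal W_0$. It preserves parity. The diagonal operator $L_0^{-1}$ is compact on $\mathcal W_0$.

If $y$ begins with $u^n$, $n\ge1$, then $Ly$ begins with $[n(n+1)+8f/5]u^n$. Hence $1+24fL_0^{-1}T$ is injective on $\mathcal W_0$, and so invertible by the Fredholm alternative. Every $g\in\mathcal W_0$ therefore has a solution $y=\sum y_nj_n\in\mathcal W_0$ of the same parity. Since $L_0y=g-24fTy\in\mathcal W$, the sum $\sum n^3|y_n|^2$ is finite.

Next, $|uj_n|\le2\sqrt{n+1}$ for all $u\ge0$. For $u\le2n+1$ this follows from $\sum(2n+1)j_n^2=1$. For larger $u$, put $R=uj_n$ and $p=1-n(n+1)/u^2\ge3/4$. Then $\dot R^2+pR^2$ increases to the limit $1$, which gives the bound.

By the Cauchy–Schwarz inequality, $\sum y_nuj_n$ thus converges uniformly. For real $y_n$ it follows that

$$uy-{\rm Im}\Big[e^{iu}\sum(-i)^ny_n\Big]\to0\qquad(u\to\infty).\tag{B1}$$

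**2. The series.** Solving $Ly=-24fTj_0$ gives the even function $w_0=j_0+y$. Equation (B1), together with Eq. (A6) at $\epsilon=0$, gives $uw_0=A\sin u+O(1/u)$.

By Eq. (A4), $T(\sin u)=\frac1{12}\sin u+O(u^{-2})$. Hence Eq. (A2) gives $T(uw_0)=\frac A{12}\sin u+O(1/u)$. The difference

$$uTw_0-T(uw_0)=(u\dot K)*w_0-uK$$

is square integrable. The source for $w_1$ in Eq. (3.5) is therefore $(2A+4fA)\sin u=2\kappa A\sin u$ plus a square integrable function.

Now $u\Lambda=2\sin*j_0$. So $\Lambda$ is an odd element of $\mathcal W$, and $L_0\Lambda=2\sin u$. It follows that the source in the equation for $w_1-\kappa A\Lambda$ is an odd element of $\mathcal W_0$, and step 1 applies. Power series solutions with a given value at $u=0$ are unique, so this proves Eq. (3.7).

**3. Bounds on $A$.** We have $w_0=\int_{-1}^1\omega(\mu)e^{i\mu u}d\mu$, where $\omega=\frac12\sum(-i)^n\alpha_nP_n$ is continuous and $\omega(\pm1)=A/2$. Hence

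$$A_j=(2j+1)\int_{-1}^1\omega\,\mu^{2j}d\mu=(-1)^j(2j+1)!\,x_{2j}\big|_{\epsilon=0}\longrightarrow A.$$

Equation (3.4) becomes

$$A_0=1,\qquad A_j=A_{j-1}-\frac{12f}j\sum_{r=1}^j\frac{K_{j-r}A_r}{2r+1}.$$

Suppose that $A_0,\dots,A_{j-1}$ lie in $(0,1]$. Solving for $A_j$ shows that $A_j\le1$. Summing the recursion, and using $\sum K_l=1/12$, then gives

$$1-A_j\le f\sum_{r\ge1}\frac1{r(2r+1)}=2f(1-\ln2)<1.$$

This closes the induction and proves Proposition 1.

## Appendix C: Calculation of the uniform approximation

Here $0<\epsilon\le1/16$ and $M\le C$.

**1. Expansion of $J$.** Take $2\le u\le u_1\le2u$, and let $\Delta(\epsilon)=J(u_1,\epsilon)-J(u,\epsilon)$. This is analytic on the disc $|\epsilon|<1/(8u)$. By Eq. (A6) it is $O(u^{-3}\ln u)$ both on that disc and for $0\le\epsilon\le1/16$.

Cauchy's inequalities show that its $j$th Taylor coefficient is $O(u^{j-3}\ln u)$, and that for $m=1,2$

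$$|\Delta-[\Delta]_m|\le C\min\{(\epsilon u)^{m+1},(\epsilon u)^m\}\,u^{-3}\ln u.$$

For $\epsilon u\le1/16$ this is the usual remainder estimate. Otherwise we bound $\Delta$ and $[\Delta]_m$ separately.

The function $J(2,\epsilon)$ is analytic and bounded for $|\epsilon|<1/8$. Summing over the intervals $[2,4],[4,8],\dots$ gives, uniformly for $u\ge2$,

$$|J-[J]_1|\le C\epsilon^2,\qquad|J-[J]_2|\le C\epsilon^3\ln^2\epsilon.\tag{C1}$$

It also shows that the two coefficients of $[J]_1$ tend to limits as $u\to\infty$, with errors $O(1/u)$.

For $u\le2$, Cauchy's inequalities give $w-[w]_m=O(\epsilon^{m+1})$, and likewise for $\dot w$. Together with Eq. (C1), this proves part (c) of Theorem 2.

**2. The closed form.** Let $\tilde v=b\tilde h$. Since $\Theta=O(\epsilon^2)$ at fixed $u$, Proposition 1 gives

$$[\tilde v]_1=u(w_0+\epsilon w_1)=[v]_1.\tag{C2}$$

Call a function on $u\ge2$ *tame* if it equals $\Gamma_0(u)+\epsilon\Gamma_1(u)+O(\epsilon^2)$ uniformly in $u$, with $\Gamma_j(u)=\Gamma_j(\infty)+O(1/u)$. Products and exponentials of tame functions are tame.

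By step 1, $J$ is tame. The identities

$$\frac\epsilon b=\frac\epsilon u-\frac{\epsilon^2}{1+\epsilon u},\qquad\frac1{b^2}=\frac1{u^2}-\frac{2\epsilon}b+\frac{\epsilon^2}{(1+\epsilon u)^2}$$

show that $\epsilon/b$ and $1/b^2$ are tame. Also ${\rm Si}(2u)=\pi/2+O(1/u)$ and ${\rm Cin}(2u)=\ln2u+\gamma+O(1/u)$. Hence the following are tame:

$$\Gamma=J\exp\Big[-\frac{if}u+\frac\epsilon{2b}-\frac f{b^2}\Big],\qquad\tilde\Gamma=(A+i\epsilon B)\exp\big\{\kappa\epsilon\,[\,{\rm Si}(2u)-i\,{\rm Cin}(2u)+i\ln u\,]\big\}.$$

With $Y=\exp[i\Theta-i\kappa\epsilon\ln u]$, we have

$$v={\rm Im}(e^{iu}Y\Gamma),\qquad\tilde v={\rm Im}(e^{iu}Y\tilde\Gamma)+\Big\{u\sum c_nj_n-{\rm Im}[(A+i\epsilon B)e^{iu}]\Big\}.$$

The term in braces is of degree one in $\epsilon$. By Eq. (B1), both of its coefficients tend to zero as $u\to\infty$.

Letting $u\to\infty$ in Eq. (C2), first at order $\epsilon^0$ and then at order $\epsilon$, shows that $\Gamma_j(\infty)=\tilde\Gamma_j(\infty)$. In particular $B$ is bounded uniformly in $f$, and $d_j=\Gamma_j-\tilde\Gamma_j$ is $O(1/u)$.

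By Eq. (C2), $v-\tilde v$ equals its own remainder after first order. The term in braces has no such remainder, so

$$v-\tilde v={\rm Im}\,e^{iu}\big\{(Y-[Y]_1)\,d_0+\epsilon(Y-1)\,d_1\big\}+O(\epsilon^2).$$

Now $0\le\Theta\le C\epsilon^2u$ and $\ln^2u\le Cu$. These give $|Y-[Y]_1|\le C\epsilon^2u$ and $|Y-1|\le C\epsilon u$. Therefore $v-\tilde v=O(\epsilon^2)$ for all $u\ge2$.

For the derivatives, multiply $\Gamma$ by $\dot E_+/E_+$ and $\tilde\Gamma$ by $i+\dot\Phi$. Both factors are tame, and their coefficients tend to $i$ and $0$, so the same argument applies.

For $u\le2$, the function $(e^\Phi-1)/u$ is smooth in $u$ and $\epsilon$, because $\Phi(0)=0$. Thus $\tilde v/u$ equals $[w]_1$ up to $O(\epsilon^2)$, together with its derivative. This proves part (a).

Finally, the equality of the limits gives

$$J_\infty=(A+i\epsilon B)\exp\big\{\kappa\epsilon\,[\,\tfrac\pi2-i(\ln2+\gamma)\,]\big\}+O(\epsilon^2).$$

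Part (b) follows from Eq. (A7), since $A\ge2\ln2-1>0$.

## Appendix D: Calculation of the long-wave limit

**1. An exact formula.** Take $k\le1$, and write $\Pi=Th$. Let $G$ solve $(a^2G')'+k^2a^2G=0$, with $aG\sim\frac43ik\,e^{-ik\tau}$ at late times. Put $N=-a^2G'$.

The Wronskian $a^2(h'G-hG')$ has derivative $-24f\Pi G$. It equals $N(0)$ at $\tau=0$ and tends to $\frac43ikF$ at infinity. Comparing with the case $f=0$,

$$\frac F{F_{\rm pf}}=1-\frac{24f}{N(0)}\int_0^\infty\Pi\,G\,d\tau.\tag{D1}$$

**2. Estimates of $\Pi$.** Let $H=O(\tau^2)$ solve $(a^2H')'+\lambda H=-a^2$. The series in Eq. (5.9) does so, by the identities

$$(a^2e_n')'=n(n+1)e_n,\qquad\sum_{n\ge1}(2n+1)e_n=\tfrac32a,\qquad(a^2a')'=2a+\tfrac52a^2.$$

The function $k^2\dot H$ satisfies Eq. (A1) with the term $\int_0^ty$ dropped and $K$ replaced by $1/15$. For $u\le1$ these changes are $O(u^3)$. The remaining operator has norm at most $4/15$ in the norm $\sup_{t\le u}|y(t)|/t$. Hence $\dot h-k^2\dot H=O(u^3)$, which proves Eq. (5.9) and gives

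$$\Pi=\tfrac1{15}k^2H+O(u^4)\qquad(u\le1).\tag{D2}$$

Next, Eq. (3.2) can be written

$$\ddot h+\frac4u\dot h+h=r,\qquad r=\frac{8k\,\dot h}{u(u+4k)}-\frac{24f\,\Pi}{b^2},$$

where $b^2\ge u^3/k$. For $u\le2$ we have $\dot h=O(u)$ and $\Pi=O(u^2)$, so $r=O(k/u)$. For $u\ge2$, Eqs. (A2) and (A3) show that $h$, $\dot h$ and $\Pi$ are $O(u^{-2})$, so $r=O(k/u^4)$.

Let $h_{\rm m}=3j_1/u$ be the dust solution, and put $d=h-h_{\rm m}$. Gronwall's inequality, applied to $\dot d=u^{-4}\int_0^ut^4(r-d)\,dt$, gives $\dot d=O(k)$ for $u\le2$. Applied to the equation for $u^2d$, it gives $d=O(k/u^2)$ for $u\ge2$. Therefore

$$\Pi=\Pi_{\rm m}+O\big(k\min\{u,u^{-2}\}\big),\qquad\Pi_{\rm m}=-3K*(uK)=-\frac{u^2}{150}+O(u^4).\tag{D3}$$

**3. Estimates of $G$.** For $a=\tau^2/4$ the corresponding solution is

$$G_{\rm m}=\frac{16k^3}3\,\frac{(1+iu)e^{-iu}}{u^3},\qquad N_{\rm m}=\Big(1+iu-\frac{u^2}3\Big)e^{-iu}=1+O(u^2).$$

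Write $\delta G=G-G_{\rm m}$ and $\delta N=N-N_{\rm m}$.

For $u\ge1$, the potentials $2/[u(u+4k)]$ and $2/u^2$ in the two equations for $aG$ differ by $O(k/u^3)$. Integrating from infinity gives $\delta G=O(k^4/u^2)$, and $\delta N=O(k)$ at $u=1$.

For $1\le\tau\le1/k$,

$$\delta G'=-\delta N/a^2+O(\tau^{-5}),\qquad\delta N'=k^2a^2\,\delta G+O(k^2).$$

Integrate backwards, and let $q(\tau)=\sup_{[\tau,1/k]}|\delta N|$. We find

$$|\delta G|\le C(\tau^{-4}+q\tau^{-3}),\qquad q\le Ck+Ck^2\int_\tau^{1/k}tq\,dt.$$

Hence $\delta N=O(k)$ and $\delta G=O(\tau^{-4})$.

Continuing the integration to $\tau=0$ changes $N$ by $O(k^2)$. Thus $N=1+O(k+u^2)$ for all $u\le1$. Integrating $G'=-N/a^2$ from $\tau=1/k$ then gives

$$G=G_0\,[1+O(k)]\quad\text{for }\tau\le\tau_*=k^{-1/2},\qquad G_0=\int_\tau^\infty\frac{dt}{a^2}.$$

Split the integral in Eq. (D1) at $\tau_*$. The estimates above give an error $O(k^3\ln\tau_*)$ from the early part and $O(k^2/\tau_*)$ from the late part. Since $N(0)=1+O(k)$,

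$$\frac F{F_{\rm pf}}=1-\lambda k^2\int_0^{\tau_*}HG_0\,d\tau-128fk^2\,I(k\tau_*)+o(k^2),\tag{D4}$$

where $I(\delta)=\int_\delta^\infty\Pi_{\rm m}\,(1+iu)e^{-iu}u^{-3}du$.

**4. The early integral.** The difference $X=H-H|_{f=0}$ obeys $(a^2X')'=-\lambda H$. Integration by parts gives

$$-\lambda\int_0^\tau HG_0\,dt=X+a^2G_0X'.$$

From Eq. (5.9),

$$X=\frac{4\lambda}{15}\sum_{n\ge1}\frac{2n+1}{n(n+1)}\Big[1-\frac{2+\lambda}{n(n+1)+\lambda}\Big]e_n.$$

The first term in the bracket sums to $z-2\ln(1-z)$. In the second we use dominated convergence: $e_n$ and $\tau e_n'$ are uniformly bounded, and tend to $1$ and $0$ as $\tau\to\infty$. Since $a^2G_0\sim\tau/3$,

$$-\lambda\int_0^{\tau_*}HG_0\,d\tau=\frac{64f}{75}\Big[\ln\frac{\tau_*}4+\frac56-\Sigma(f)\Big]+o(1).\tag{D5}$$

**5. The late integral.** Define

$$g_\sigma(u)=\frac12\int_\sigma^\infty(s^2+1)e^{-su}ds=e^{-\sigma u}\Big[\frac1{u^3}+\frac\sigma{u^2}+\frac{\sigma^2+1}{2u}\Big],$$

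so that $I(\delta)=\int_\delta^\infty\Pi_{\rm m}g_i\,du$. The Laplace transform of $\Pi_{\rm m}$ is $3\hat K\hat K_s$.

The kernel satisfies $u\ddot K+6\dot K+uK=0$, which transforms to $(s^2+1)\hat K_s=4s\hat K-\frac13$. This implies

$$(s^2+1)\hat K\hat K_s=\frac25\frac d{ds}\big[(s^2+1)\hat K^2\big]-\frac{\hat K}{15}.$$

The mean of $\ln(1-\mu)$ with weight $(1-\mu^2)^2$ is $\ln2-\frac{47}{60}$. Using Eq. (A4), we obtain for real $\sigma\to\infty$

$$\int_0^\infty\Pi_{\rm m}(g_i-g_\sigma)\,du=\frac32\int_i^\sigma(s^2+1)\hat K\hat K_s\,ds=-\frac1{150}\Big[\ln\frac\sigma{2i}+\frac{23}{60}\Big]+o(1).$$

On the other hand, letting $\delta\to0$ and then $\sigma\to\infty$, the expansion in Eq. (D3) gives

$$\int_\delta^\infty\Pi_{\rm m}g_\sigma\,du=-\frac1{150}\Big[\frac32-\gamma-\ln\sigma\delta\Big]+o(1).$$

Adding the two results,

$$I(\delta)=\frac1{150}\Big[\ln(2i\delta)+\gamma-\frac{113}{60}\Big]+o(1).\tag{D6}$$

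When Eqs. (D5) and (D6) are inserted in Eq. (D4), $\tau_*$ cancels and Eq. (5.8) results. This proves Theorem 3.
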